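\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\title[Iterated necklaces and unlabeled graphs]{Iterated necklaces and a combinatorial interpretation for the number of unlabeled graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Nc}{\mathcal N}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SP}{\#\mathsf P}
\newcommand{\GapP}{\mathsf{GapP}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\begin{abstract}
Necklaces are orbits of a cyclic group. Stanley and Chan showed that, under a coprimality condition, they are equinumerous with a set of multisets defined by a single congruence. We ask which other orbit counts are the sizes of sets with a polynomial-time membership test. For every permutation group, we express the number of orbits of colorings as a difference of two such sizes. We then remove the subtraction for colorings of $r$-subsets with $r\geq2$, and for colorings of points with polynomially many colors. In particular, the number of unlabeled graphs on $n$ vertices is in $\SP$, which answers a question of Pak. The main tool is a signed expansion of the trivial character of the symmetric group in terms of iterated necklaces.
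\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Fix $r\geq1$, and let $G\leq S_n$ be a permutation group given by generators. A \emph{coloring} assigns one of the colors $0,\ldots,q-1$ to each $r$-subset of $[n]=\{1,\ldots,n\}$. We compare two kinds of objects:
\begin{itemize}
\item The set $\Nc(G,q,r)$ of $G$-orbits of colorings. For $r=1$ and the group of rotations, these are necklaces. For $q=r=2$ and $G=S_n$, they are unlabeled graphs.
\item \emph{Explicit} sets, that is, sets of strings of polynomial length whose membership can be tested in polynomial time, uniformly in the input $(G,q)$.
\end{itemize}
Here ``polynomial'' refers to $n$, $\log q$, and the number of generators. By definition, the sizes of explicit sets are the functions in $\SP$, and their differences are the functions in $\GapP$~\cite{FFK}. Membership in $\SP$ is the formal notion of a combinatorial interpretation used in~\cite{IP,Pak24}.

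When $\gcd(q,n)=1$, necklaces are equinumerous with the multisets of $\Z/n\Z$ that have sum zero and multiplicities less than $q$. This is due to Stanley for $q=2$~\cite[Chapter~1, Problem~105]{Sta} and to Chan in general~\cite{Chan}. Chan also gave a bijection when $q$ is a prime power. See~\cite{LZ,DE,HZ} for later extensions. Identities of this type replace a set of orbits by an explicit set, and it is natural to ask whether they exist for other groups.

The orbit-counting formula does not answer this question, because it divides by $|G|$, and neither $\SP$ nor $\GapP$ is known to be closed under exact division. The usual remedy is to count canonical representatives. These can be found in polynomial time if the nonabelian composition factors of $G$ are bounded~\cite{BL}, but for graphs the best known bound is quasipolynomial~\cite{Bab}. Pak~\cite[\S4]{Pak24} asked whether the number of unlabeled graphs is nevertheless in $\SP$. This is a relaxation of Wilf's question~\cite{Wilf} of whether that number can be computed in time polynomial in $n$.

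Our first result says that every group has a \emph{signed} system of representatives.

\begin{theorem}\label{t:signed}
Fix $r\geq1$. For all $G\leq S_n$ and all $q$, there are explicit sets $\Sc^+,\Sc^-$ and a polynomial-time map $\pi$ from $\Sc^+\sqcup\Sc^-$ to colorings such that
\[
|\Sc^+\cap\pi^{-1}(O)|-|\Sc^-\cap\pi^{-1}(O)|=1
\qquad\text{for every }O\in\Nc(G,q,r).
\]
Consequently, for any $G$-invariant property of colorings that is decidable in polynomial time, the number of orbits with that property is in $\GapP$.
\end{theorem}

This applies, for instance, to isomorphism classes of regular graphs, triangle-free graphs, and Steiner triple systems. Our main result removes the signs.

\begin{theorem}\label{t:main}
Fix $q\geq2$ and $r\geq2$. For all $G\leq S_n$, there is an explicit set $\Fc$ with $|\Fc|=|\Nc(G,q,r)|$. In particular, with $n$ given in unary, the numbers of unlabeled graphs and of unlabeled $r$-uniform hypergraphs on $n$ vertices are in $\SP$.
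\end{theorem}

For colorings of points, the same conclusion holds once there are enough colors.

\begin{theorem}\label{t:points}
For all $G\leq S_n$ and all $q\geq(36n^3)^2$, there is an explicit set $\Fc$ with $|\Fc|=|\Nc(G,q,1)|$.
\end{theorem}

We remark that these are equalities of cardinalities, and that our sets $\Fc$ are far less simple than zero-sum multisets. An efficient bijection would require progress on graph isomorphism. Indeed, if the elements of $\Fc$ could be converted in polynomial time into representatives of all unlabeled graphs, then graph nonisomorphism would be in $\mathsf{NP}$. We do not settle Wilf's question, nor the case of $r=1$ with few colors.

The construction begins by writing the trivial character of $S_n$ as a signed sum of characters induced from groups that rotate necklaces of necklaces. These groups admit fast canonical forms, and this gives Theorem~\ref{t:signed}. For Theorem~\ref{t:main}, we use the signed count only on colorings that resist a simple canonical labeling. Such colorings can be compressed so much that all the negative terms fit inside an easily counted family of asymmetric colorings.

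Several ingredients are classical. The character identity is an explicit instance of Brauer induction (see~\cite{Bol} for general formulas), and we derive it from the Poincar\'e--Birkhoff--Witt identity for Lie characters~\cite[Chapter~8]{Reu}. Lemma~\ref{l:canon} is a version of the recursion of Luks and Babai--Luks~\cite{Luks,BL}. The labeling in \S\ref{s:main} follows the approach to random graphs in~\cite{BES,BK}.

We collect the necessary tools in \S\ref{s:prelim}. The three theorems are proved in \S\ref{s:signed}, \S\ref{s:main}, and \S\ref{s:points}. In \S\ref{s:open} we state two remaining problems.

\section{Preliminaries}\label{s:prelim}

We use the following standard algorithms without further comment.

\begin{lemma}[\cite{Ser}]\label{l:sims}
For a permutation group given by generators, one can compute in polynomial time its order, a generating set of size polynomial in the degree, any pointwise stabilizer, the lexicographically least image of a tuple, and the least element of a coset. For a polynomial-time action, the stabilizer of an object and its coset representatives can be computed in time polynomial in the input size and the size of the orbit. \qed
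\end{lemma}

We first replace the action of $G$ by an action of $S_n$.

\begin{definition}\label{d:structure}
A \emph{structure} is a pair $z=(C,y)$, where $C=\varphi G$ is a left coset in $S_n$ and $y$ is a coloring. We store $C$ as its least element. The group $S_n$ acts by $\sigma(C,y)=(\sigma C,\sigma y)$.
\end{definition}

Sending $(\varphi G,y)$ to the $G$-orbit of $\varphi^{-1}y$ identifies the $S_n$-orbits of structures with $\Nc(G,q,r)$.

\begin{definition}\label{d:split}
A \emph{splitting} of $H\leq S_n$ is an ordered rooted tree of subsets of $[n]$. Its root is $[n]$, its leaves are the singletons, and every other node is partitioned by its two or more children. For a nonleaf $\Delta$, consider the setwise stabilizer of $\Delta$ in $H$, and let $b(\Delta)$ be the index in it of the subgroup that stabilizes every child of $\Delta$. The \emph{cost} of the splitting is the largest product of the numbers $b(\Delta)$ along a path from the root to a leaf.
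\end{definition}

\begin{example}\label{e:sym}
Let $H$ be the symmetric group on a set $W\subseteq[n]$. Split off the points outside $W$, and then halve $W$ repeatedly. The first step has index $1$, and each later step has index at most $2^{|\Delta|}$. The cost is at most $2^{3|W|}$.
\end{example}

\begin{lemma}\label{l:canon}
Let $H\leq S_n$ be given with a splitting of cost $\beta$. There is a map $z\mapsto\rep_H(z)\in Hz$ on structures that is constant on $H$-orbits. Both $\rep_H(z)$ and generators of the stabilizer $H_z$ can be computed in time polynomial in the input size and $\beta$.
\end{lemma}

\begin{proof}
Let $\Gamma=H\times G$ act on pairs $(\varphi,y)$ by $(h,g)(\varphi,y)=(h\varphi g^{-1},hy)$. Its orbits correspond to the $H$-orbits of structures, and the stabilizer of $(\varphi,y)$ projects onto the stabilizer of $(\varphi G,y)$. Encode a pair by the array
\[
A(v_1,\ldots,v_r)=\bigl(\varphi^{-1}(v_1),\,y(\{v_1,\ldots,v_r\})\bigr)
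\]
on $[n]^r$, where the second entry is blank if the $v_i$ are not distinct. On arrays, $h$ permutes the positions and $g$ acts on the first entry of each value. It suffices to find the set of all $\delta\in\Gamma$ for which $\delta A$ is lexicographically least, for some fixed order of the positions.

A \emph{box} is a product $B=\Delta_1\times\cdots\times\Delta_r$ of nodes. If $|B|>1$, replacing its first nonsingleton factor $\Delta_i$ by each of its children divides $B$ into boxes $B_1,\ldots,B_d$. Starting from $[n]^r$, this gives an ordered tree of fewer than $2n^r$ boxes. Order the positions as the leaves of this tree.

We solve the following problem recursively. Given a box $B$ and a coset $K\gamma\subseteq\Gamma$ such that $K$ stabilizes every factor of $B$, find all $\delta\in K\gamma$ that minimize $(\delta A)|_B$. Since $K$ acts on restrictions to $B$, the answer is a coset of the stabilizer in $K$ of the minimum.

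If $|B|=1$, this is a point stabilizer computation in the $G$-coordinate. Otherwise, let $K_0\leq K$ be the subgroup that stabilizes every child of $\Delta_i$. Divide $K\gamma$ into at most $b(\Delta_i)$ cosets of $K_0$. For each of them, minimize on $B_1$, then minimize the resulting coset on $B_2$, and so on. The answer is the union of those final cosets $K_j\delta_j$ that attain the least restriction to $B$. If $K_1\delta_1$ is one of these, the subgroup of the answer is generated by the groups $K_j$ and the elements $\delta_j\delta_1^{-1}$.

Each box is visited at most $\beta^r$ times. The work in each visit, apart from recursive calls, is polynomial by Lemma~\ref{l:sims}.
\end{proof}

We also need some facts on symmetric functions~\cite[Chapter~I, \S7, \S8 and Appendix~A]{Mac}. Write $h_n$ and $p_n$ for the complete and power sum functions, $f[g]$ for plethysm, and $\ch$ for the Frobenius characteristic. If $\omega_k$ is a faithful linear character of the group $C_k\leq S_k$ of rotations, then
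\[
\Lie_k:=\ch\Ind_{C_k}^{S_k}\omega_k=\frac1k\sum_{d\mid k}\mu(d)\,p_d^{k/d}.
\]
This is the generating function for aperiodic necklaces of length $k$. Induction from a direct product corresponds to multiplication. Finally, if $\chi$ is a linear character of $H\leq S_m$, then
\begin{equation}\label{eq:wreath}
\Lie_k\bigl[\ch\Ind_H^{S_m}\chi\bigr]=\ch\Ind_{H\wr C_k}^{S_{mk}}\widetilde\chi,
\qquad
\widetilde\chi(g_1,\ldots,g_k;c)=\omega_k(c)\prod_{i=1}^k\chi(g_i).
\end{equation}

\section{Proof of Theorem~\ref{t:signed}}\label{s:signed}

\begin{definition}\label{d:forest}
A \emph{tower} is a sequence $\kappa=(k_1,\ldots,k_j)$ of integers $k_i\geq2$, possibly empty. Its \emph{height} is $j(\kappa)=j$, and its \emph{size} is $k_1\cdots k_j$. Put
\[
F_{()}=p_1,\qquad F_{(\kappa,k)}=\Lie_k[F_\kappa].
\]
A \emph{forest} of size $n$ is a multiset $T$ of towers of total size $n$ in which no tower of odd height is repeated. Its \emph{sign} $\varepsilon(T)$ is $-1$ to the number of its towers of odd height.
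\end{definition}

A tower of size $m$ can be written as the word $\mathtt a^{k_1-1}\mathtt b\cdots\mathtt a^{k_j-1}\mathtt b\,\mathtt c$, of length at most $2m$. By sorting these words, concatenating them, and padding with $\mathtt a$, we store a forest as one of $9^n$ words.

\begin{lemma}\label{l:product}
We have
\[
\sum_{n\geq0}h_n=\frac{\prod_{j(\kappa)\text{ odd}}(1-F_\kappa)}{\prod_{j(\kappa)\text{ even}}(1-F_\kappa)}.
\]
Equivalently, $h_n=\sum_T\varepsilon(T)\prod_{\kappa\in T}F_\kappa$, summed over the forests of size $n$.
\end{lemma}

\begin{proof}
For a symmetric series $F$ without constant term, put $\Exp(F)=\exp\sum_{e\geq1}p_e[F]/e$. This operation turns sums into products, and $\Exp(p_1)=\sum_nh_n$. The formula for $\Lie_k$ gives
\[
\sum_{k\geq1}\Lie_k[F]=-\sum_{d\geq1}\frac{\mu(d)}d\log(1-p_d[F]).
\]
Since $\sum_{d\mid m}\mu(d)=0$ for $m>1$, it follows that
\begin{equation}\label{eq:pbw}
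\Exp\Bigl(\sum_{k\geq1}\Lie_k[F]\Bigr)=\frac1{1-F}.
\end{equation}
On the other hand, the following sum is finite in each degree and telescopes:
\[
\sum_\kappa(-1)^{j(\kappa)}\sum_{k\geq1}\Lie_k[F_\kappa]
=\sum_\kappa(-1)^{j(\kappa)}\Bigl(F_\kappa+\sum_{k\geq2}F_{(\kappa,k)}\Bigr)=p_1.
\]
Apply $\Exp$ to both sides and use \eqref{eq:pbw}.
\end{proof}

We now attach a group to each forest. Let $H_{()}$ be the trivial group on one point, and let $H_{(\kappa,k)}=H_\kappa\wr C_k$ act on $k$ consecutive blocks. Define homomorphisms $\theta_\kappa:H_\kappa\to\mathbb Q/\Z$ by $\theta_{()}=0$ and
\[
\theta_{(\kappa,k)}(g_1,\ldots,g_k;\,\text{rotation by }e)=\frac ek+\sum_{i=1}^k\theta_\kappa(g_i).
\]
For a forest $T$, let $H_T\leq S_n$ be the direct product of the groups of its towers, placed on consecutive intervals. Let $\theta_T$ be the sum of their homomorphisms, and put $\chi_T=\exp(2\pi\mathrm i\,\theta_T)$. By \eqref{eq:wreath} and Lemma~\ref{l:product},
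\begin{equation}\label{eq:brauer}
1_{S_n}=\sum_T\varepsilon(T)\Ind_{H_T}^{S_n}\chi_T.
\end{equation}

Split $[n]$ into the intervals of the towers, then split each interval into its blocks, and continue in this way, omitting any step with only one part. The first step has index $1$. A step that divides a block into $k$ equal blocks has index $k$. Hence $H_T$ has a splitting of cost at most $n$.

\begin{definition}\label{d:signed}
Let $\Sc^\pm$ be the set of pairs $(T,z)$, where $T$ is a forest of size $n$ and sign $\pm1$, and $z$ is a structure such that
\[
\rep_{H_T}(z)=z\qquad\text{and}\qquad\theta_T\text{ vanishes on }(H_T)_z.
\]
For $z=(C,y)$, put $\pi(T,z)=\varphi^{-1}y$, where $\varphi$ is the least element of $C$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{t:signed}]
The sets $\Sc^\pm$ are explicit by Lemma~\ref{l:canon}, since it suffices to evaluate $\theta_T$ on generators of the stabilizer.

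Let $Z$ be the $S_n$-orbit of structures that corresponds to $O$. Take the inner product of \eqref{eq:brauer} with the permutation character of $Z$. The left side gives $1$. By Frobenius reciprocity, $\Ind_{H_T}^{S_n}\chi_T$ gives the number of $H_T$-orbits in $Z$ on whose stabilizers $\chi_T$ is trivial. This is the number of $z\in Z$ that satisfy Definition~\ref{d:signed} for $T$, which proves the displayed identity.

For the last assertion, keep only those pairs whose image under $\pi$ has the given property.
\end{proof}

\begin{example}\label{e:graphs}
Let $G=S_n$ and $q=r=2$, so that structures are labeled graphs. For $n=3$, Lemma~\ref{l:product} reads $h_3=p_1^3-p_1\Lie_2-\Lie_3$. There are $8$ graphs, $2$ free orbits of a transposition, and $2$ free orbits of a $3$-cycle. This gives $8-2-2=4$ unlabeled graphs. For $n=4$, the identity
\[
h_4=p_1^4-p_1^2\Lie_2-p_1\Lie_3-\Lie_4+\Lie_2[\Lie_2]
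\]
gives $64-24-20-12+3=11$.
\end{example}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

In this section $q,r\geq2$ are fixed, $N=\binom nr$, and $\log$ means $\log_q$. A \emph{digit} is an element of $\{0,\ldots,q-1\}$. We may assume that $n$ is large, since bounded $n$ can be treated by exhaustive search. We divide the colorings into three $S_n$-invariant classes, called reserved, good, and bad.

\begin{definition}\label{d:reserved}
Put $\ell=\lceil\log_2n\rceil+1$ and $m=n-\ell-r$. Give the points the names
\[
a_1,\ldots,a_{r-2},\quad x,\ x',\quad u_1,\ldots,u_\ell,\quad v_1,\ldots,v_m.
\]
Let $\Phi$ consist of the pair $xx'$, all pairs $x'u_i$ and $u_iu_{i+1}$, and those pairs $u_iv_j$ for which $2^{i-1}$ occurs in the binary expansion of $2^{\ell-1}+j$. Give color $1$ to the sets $\{a_1,\ldots,a_{r-2}\}\cup e$ with $e\in\Phi$. For $2\leq i\leq r-2$, also give color $1$ to the first $i-1$ sets that consist of $a_i$ and $r-1$ of the points $u_j$. Color the $r$-subsets of $\{v_1,\ldots,v_m\}$ arbitrarily, and give color $0$ to all other $r$-sets.

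A coloring is \emph{reserved} if it is in the $S_n$-orbit of one of these $q^{\binom mr}$ colorings.
\end{definition}

\begin{lemma}\label{l:reserved}
Reserved colorings can be recognized in polynomial time. They form exactly $M:=[S_n:G]\,q^{\binom mr}$ orbits under $G$.
\end{lemma}

\begin{proof}
We recover the names of the points from any relabeled copy. Call an $r$-set an edge if its color is nonzero. Then $x$ is the only point of degree $1$. The other points of its edge are $x'$, of degree $\ell+1$, and the points $a_i$, of degrees $|\Phi|+i-1>\ell+1$. So these points are identified.

Now consider the graph of pairs that form an edge together with all the $a_i$. In it, the neighbors of $x'$ other than $x$ induce the path $u_1\cdots u_\ell$. The end $u_\ell$ is adjacent to all the points $v_j$, and the end $u_1$ is not. Finally, $j$ is read from the neighbors of $v_j$ on the path.

This gives a recognition algorithm. It also shows that the colorings in Definition~\ref{d:reserved} lie in distinct free $S_n$-orbits, each of which splits into $[S_n:G]$ orbits under $G$.
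\end{proof}

The next definition involves two constants $t$ and $L$, to be chosen in Lemma~\ref{l:compress}.

\begin{definition}\label{d:anchor}
An \emph{anchor} consists of an $(r-2)$-set $A$ and a tuple $(b_0,\ldots,b_t)$ of distinct points outside $A$. Given a coloring $y$, write $y_A(u,v)=y(A\cup\{u,v\})$. The \emph{pattern} of a point $v$ outside the anchor is $(y_A(b_i,v))_{i=0}^t$.

Let $V_*$ be the set of points whose pattern begins with $0$. For $c\in\{0,\ldots,q-1\}^t$, let $V_c$ be the set of points with pattern $(1,c)$. The \emph{signature} of $v\in V_*$ is the list of the $q^t$ numbers
\[
|\{u\in V_c: y_A(u,v)=0\}|.
\]
Let $U$ be the set of points of $V_*$ whose signature is not shared by another point of $V_*$. The \emph{row} of any point $v\notin U$ is the function $S\mapsto y(S\cup\{v\})$ on the $(r-1)$-subsets of $U$. Let $W$ be the set of points outside $U$ whose row is shared by another point outside $U$.

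A coloring that is not reserved is \emph{good} if $|W|\leq L\log n$ for some anchor, and \emph{bad} otherwise.
\end{definition}

There are polynomially many anchors, so both classes can be recognized in polynomial time.

\begin{lemma}\label{l:good}
There is an explicit set containing exactly one element of each $S_n$-orbit of structures $(C,y)$ with $y$ good, and no other elements.
\end{lemma}

\begin{proof}
Let $z=(C,y)$, and take an anchor with $|W|\leq L\log n$. List the points of $U$ in order of signature. Then list the points outside $U\cup W$ in lexicographic order of their rows, and then list $W$ in any order. Let $\sigma$ send each point to its place in this list.

The permutation $\sigma$ is determined up to left multiplication by the symmetric group $H$ on the last $|W|$ places. Hence $\rep_H(\sigma z)$ depends only on $z$ and the anchor, and it is unchanged when both are relabeled. It is computable in polynomial time by Example~\ref{e:sym} and Lemma~\ref{l:canon}. The least of these structures, over all such anchors, lies in $S_nz$ and depends only on $S_nz$. Accept $z$ if it equals this least structure.
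\end{proof}

\begin{lemma}\label{l:compress}
For every $K>0$, the constants $t$ and $L$ can be chosen so that, for large $n$, every bad coloring has a code of $\lfloor N-Kn^{r-1}\log n\rfloor$ digits. The code can be computed from the coloring, and the coloring from the code, in polynomial time.
\end{lemma}

\begin{proof}
Writing out all the entries of $y$ takes $N$ digits, and we measure savings against this. We record data in stages, so that the length of each item is determined by the items before it. Single digits indicate which case applies, every choice is the first available one, and the code is padded at the end. Put $\gamma=1/(12q)$.

\smallskip
\emph{Case 1: some anchor has $|U|\geq\gamma n$.}
Since $y$ is bad, $|W|>L\log n$. At least half of the points of $W$ are not the first point with their row. Choose $k=\lfloor\frac L2\log n\rfloor$ such points. Record $U$, these points, and for each of them the first point with the same row. This takes $O(n)$ digits. Then record all entries except those in the $k$ chosen rows. Distinct rows involve disjoint sets of entries, so we save at least
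\[
k\binom{\lceil\gamma n\rceil}{r-1}-O(n)
\]
digits. This suffices if $L$ is large enough.

\smallskip
\emph{Case 2: every anchor has $|U|<\gamma n$.}
Let $P=\{1,\ldots,\lfloor n/2\rfloor\}$ and $Q=[n]\setminus P$. First record the entries on all $r$-sets that do not have exactly $r-2$ points in $P$. The remaining entries fall into disjoint groups, one for each $(r-2)$-set $A\subseteq P$. The group of $A$ consists of the entries $y_A(u,v)$ with $u,v\in Q$. There are $\Omega(n^{r-2})$ groups. It therefore suffices to save $K'n\log n$ digits in each group, for any prescribed constant $K'$.

Fix $A$. Take $\lceil J\log n\rceil$ fixed disjoint $(t+1)$-tuples in $Q$, where $J$ is a constant. Let $Q'$ be the rest of $Q$, so that $|Q'|\geq n/3$. Each tuple forms an anchor with $A$. Call the tuple \emph{balanced} if each of the $q^{t+1}$ patterns occurs at least $|Q'|/(2q^{t+1})$ times in $Q'$.

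\smallskip
\emph{Case 2a: some tuple is balanced.}
Use this tuple as the anchor. Record the entries of the group whose pair is not contained in $Q'$. These determine which tuples are balanced and, together with the earlier data, the sets $V_*$ and $V_c$. Next record all other entries of the group except those joining $V_*\cap Q'$ to some $V_c\cap Q'$. At this stage the signatures of the points of $V_*\setminus Q'$ are known.

Order $V_*$ with the points outside $Q'$ first, and call a point a \emph{repeat} if an earlier point has its signature. Balance gives $|V_*\cap Q'|\geq n/(6q)=2\gamma n$, so at least $\gamma n$ points of $V_*\cap Q'$ are not in $U$. If such a point is not a repeat, then a later point of $Q'$ repeats its signature. Hence $Q'$ contains at least $\gamma n/2$ repeats.

Go through the points $v\in V_*\cap Q'$ in order, using one digit to say whether $v$ is a repeat. If it is not, record its missing entries. If it is, record an earlier point with the same signature, using $\lceil\log n\rceil$ digits. That signature is already known. So, for each $c$, we know the number of zeros among the $w=|V_c\cap Q'|=\Omega(n)$ missing entries from $v$ to $V_c$.

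There are $O(q^w/\sqrt w)$ words of length $w$ with a prescribed number of zeros. Recording the lexicographic rank of the word among them saves $\frac12\log n-O(1)$ digits. Ranking and unranking take polynomial time, because the completions of any prefix are easily counted. The total saving in this group is at least
\[
\frac{\gamma n}2\Bigl(\frac{q^t}2-1\Bigr)\log n-O(n).
\]
We choose $t$ so that this exceeds $K'n\log n$ for large $n$.

\smallskip
\emph{Case 2b: no tuple is balanced.}
The entries between one tuple and $Q'$ form a word of length $|Q'|$ over the alphabet of patterns. In this word some letter occurs less than half as often as expected. By the Chernoff bound, the proportion of such words is at most
\[
q^{t+1}\exp\bigl(-|Q'|/(8q^{t+1})\bigr).
\]
These words can be ranked and unranked in polynomial time, since the alphabet is fixed and the condition depends only on the letter counts. Recording the rank saves $\Omega(n)$ digits for each tuple, with a constant that depends only on $q$ and $t$. Different tuples involve disjoint sets of entries, and we record the rest of the group in full. For $J$ large enough, the saving exceeds $K'n\log n$.
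\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Lemma~\ref{l:compress} with $K=\log_2q+2$. Let $\mathcal B^\pm$ be the set of pairs $(T,(C,y))\in\Sc^\pm$ with $y$ bad. These sets are explicit. By Theorem~\ref{t:signed}, the number of $G$-orbits of bad colorings is $|\mathcal B^+|-|\mathcal B^-|$.

Encode an element of $\mathcal B^-$ by writing $T$, the least element of $C$, and the code of $y$ in fields of fixed length. For large $n$, the number of digits used is at most
\[
O(n)+n\log n+N-Kn^{r-1}\log n\ \leq\ N-(\ell+r)n^{r-1}\ \leq\ \binom mr.
\]
Reading the digits as an integer gives an injection $\iota:\mathcal B^-\to\{0,\ldots,M-1\}$. Its image is decidable in polynomial time: run the decoder within its time bound, check that the result lies in $\mathcal B^-$, and check that encoding it returns the given integer.

Let $\Fc$ be the disjoint union of
\begin{enumerate}[label=(\roman*)]
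\item the set of representatives in Lemma~\ref{l:good};
\item the set $\mathcal B^+$;
\item the set $\{0,\ldots,M-1\}\setminus\iota(\mathcal B^-)$.
\end{enumerate}
Since $M$ is computable in polynomial time, $\Fc$ is explicit. Its size is the number of good orbits, plus $|\mathcal B^+|-|\mathcal B^-|$, plus $M$. By Lemma~\ref{l:reserved}, this equals $|\Nc(G,q,r)|$.
\end{proof}

For $q=r=2$, every reserved graph is connected. Restricting parts (i) and (ii) to connected graphs therefore shows that the number of unlabeled connected graphs is also in $\SP$.

\section{Proof of Theorem~\ref{t:points}}\label{s:points}

Here $r=1$, and the colorings with $n$ distinct colors take the place of the reserved colorings. Call a tuple $\tau$ of distinct points \emph{reduced} if it is lexicographically least in its $G$-orbit, and write $G_\tau$ for its pointwise stabilizer. Let $\widehat\tau$ be obtained by appending the unused points in increasing order. If $\tau$ is reduced, then so is $\widehat\tau$.

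\begin{proof}[Proof of Theorem~\ref{t:points}]
Given a coloring, list the points whose color occurs only once, in increasing order of color. Moving this tuple to its reduced form shows that an orbit of colorings is the same as the following data:
\begin{itemize}
\item a reduced tuple $\tau$ of some length $n-s$;
\item a set $S$ of $n-s$ colors;
\item a $G_\tau$-orbit of colorings of the other $s$ points that use no color of $S$ and no color exactly once.
\end{itemize}
The value $s=1$ does not occur. The orbits with $s=0$ are equinumerous with the explicit set $\mathcal R$ of pairs $(\tau,i)$, where $\tau$ is reduced of length $n$ and $0\leq i<\binom qn$.

For $s\geq2$, apply Theorem~\ref{t:signed} to $G_\tau$ acting on the other $s$ points. The number of orbits with $s\geq2$ becomes $|\mathcal B^+|-|\mathcal B^-|$, where $\mathcal B^\pm$ are explicit sets of tuples $(\tau,S,T,C,y)$.

Encode $S$ by its rank, $T$ as one of $9^s$ words, and $C$ as one of $s^s$ functions. Encode $y$ by a list of $\lfloor s/2\rfloor$ colors and one of $s^s$ functions that assigns places in this list to the points. Using consecutive ranges for different values of $s$, we encode $(s,S,T,C,y)$ as a nonnegative integer $i$ less than
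\[
\sum_{s=2}^n\binom q{n-s}9^s s^{2s}q^{\lfloor s/2\rfloor}
\ \leq\ \binom qn\sum_{s\geq2}\Bigl(\frac{18n^3}{\sqrt q}\Bigr)^s
\ <\ \binom qn.
\]
Here we used $\binom q{n-s}\leq(2n/q)^s\binom qn$ and $\sqrt q\geq36n^3$.

The map $\iota(\tau,S,T,C,y)=(\widehat\tau,i)$ is an injection from $\mathcal B^-$ to $\mathcal R$, since $i$ determines $s$, and $s$ and $\widehat\tau$ determine $\tau$. Its image is decidable in polynomial time by decoding and encoding again. Hence
\[
\Fc=\mathcal B^+\sqcup\bigl(\mathcal R\setminus\iota(\mathcal B^-)\bigr)
\]
is explicit and has the required size.
\end{proof}

\section{Some open problems}\label{s:open}

Both counts below are in $\GapP$ by Theorem~\ref{t:signed}, but our cancellation of the negative terms does not cover them.

\begin{enumerate}
\item Is $|\Nc(G,2,1)|$ in $\SP$ for arbitrary $G\leq S_n$? With two colors there may be no free orbits at all, so a different supply of positive terms is needed.
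\item Is the number of unlabeled graphs with $n$ vertices and $k$ edges in $\SP$, uniformly in $n$ and $k$? This is the analogue of the refinement by the number of black beads proposed in~\cite{Chan}. Lemma~\ref{l:compress} measures savings against all graphs, which is too weak when $k$ is small.
\end{enumerate}

\end{document}
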